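# Love Numbers of Charged and Deformed Black Holes to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the transcendental terms in the tidal response of a class of non-rotating black holes, at every order in the frequency and in any number of couplings. The class contains Schwarzschild, the coupled gravitational and electromagnetic perturbations of subextremal Reissner–Nordström, and perturbative deformations of Schwarzschild. We prove that the Love numbers of Shell effective field theory follow from a series with rational coefficients by one shift of the running logarithm, and we give this shift exactly in terms of Gamma functions. In general relativity the resulting series converge at low frequency. For Schwarzschild we prove the zeta conjecture of Kosmopoulos, Perrone and Solon, and we also fix the subleading zeta terms that it leaves open. For Reissner–Nordström we resum the scheme-independent response in both parities. For deformed black holes the static Love numbers contain only odd zeta values, and the first of them is fixed by the square of the leading logarithm.

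## Introduction

Love numbers measure how a compact body deforms in a tidal field. They enter gravitational waveforms as Wilson coefficients of the worldline effective field theory (EFT) [1]. The static Love numbers of Schwarzschild [2] and Reissner–Nordström (RN) [3] black holes vanish. This zero is lifted at finite frequency [4] and by higher-derivative corrections to general relativity [5]. The resulting coefficients run logarithmically, and at high orders they contain transcendental numbers that arise from integrating the wave equation outward from the horizon.

Three recent works are closest to ours. Kosmopoulos, Perrone and Solon [6] introduced Shell EFT and used the Mano–Suzuki–Takasugi (MST) solutions [7] to compute scalar Love numbers through $O(G^9)$. They conjectured an all-orders pattern of Riemann zeta values. Solon [8] then resummed the two leading, scheme-independent towers on Schwarzschild for every spin. He argued from the Coulomb far zone that the logarithm is dressed by a harmonic number, and checked terms up to $O(G^{15})$. Garcia-Saenz [9] showed that on any static spherical background the logarithms are generated by the monodromy at infinity, and obtained the leading running of axial RN perturbations. The zeta values are integration constants of that running, so it does not determine them.

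In this Letter we compute these constants exactly, without solving the wave equation. We show that the equation can be brought to hypergeometric form using rational functions alone. All zeta values then come from a single shift of the logarithm. The argument needs only a count of singular points. It therefore applies to charged and deformed black holes, whose equations are not of the confluent Heun type solved by the MST series.

Several ingredients are borrowed. The reduction follows the idea of canonical differential equations for Feynman integrals [10]. The collapse of multiple zeta values to single ones in hypergeometric connection problems is due to Ohno and Zagier [11]. Gamma-function ratios of the kind we find are familiar for Heun equations [7,12], as is the use of monodromy in black-hole scattering [13]. For the two leading Schwarzschild towers our formula is that of Ref. [8], and there our contribution is a proof.

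## Shell Effective Field Theory

We set $G=1$ and measure lengths in a fixed unit. A partial wave with time dependence $e^{-i\omega t}$ obeys

$$
(p\phi')'=U\phi\quad\Longleftrightarrow\quad Y'=AY,\qquad Y=\begin{pmatrix}\phi\\ p\phi'\end{pmatrix},\quad A=\begin{pmatrix}0&1/p\\ U&0\end{pmatrix}. \tag{1}
$$

Here $p$ and $U$ are formal power series in $\epsilon=((i\omega)^2,g)$, where $g$ is a set of couplings. Their coefficients are rational functions of $r$ over a field $\mathbb K\subset\mathbb R$. The field contains the horizon radius $r_+$ and a second point $r_-<r_+$, both held fixed as $g$ varies. We write

$$
\Delta=(r-r_+)(r-r_-),\qquad d=r_+-r_-,\qquad J=\ell(\ell+1).
$$

Throughout, "rational coefficient" means a coefficient in $\mathbb K$. For Schwarzschild we take $r_+=R_{\rm S}=1$, $r_-=0$ and $\mathbb K=\mathbb Q$. We make three assumptions.

1. *Horizon.* At $\epsilon=0$ we have $p=\Delta$. At every order, $p/\Delta$ and $\Delta U$ are regular at $r_+$. The exponents there are $\pm\theta_+$, with $\theta_+=i\omega/2\kappa\in i\omega\,\mathbb K[[g]]$ and $\kappa$ the surface gravity. The ingoing solution is $(r-r_+)^{-\theta_+}$ times a regular function.
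2. *No static response at zeroth order.* At $\epsilon=0$ there is a solution $P\in\mathbb K(r)$ that is regular at $r_+$, with $P=r^\ell(1+O(1/r))$.
3. *Two true singularities.* At every order, all solutions are single-valued around each finite point other than $r_\pm$.

The poles at $r_-$ and at infinity may grow arbitrarily with the order.

Our undeformed examples have $\Delta=r^2-2Mr+Q^2$ with $|Q|<M$, and

$$
p=\Delta,\qquad U=J-\frac{k_1}{r}+\frac{k_2}{r^2}+(i\omega)^2\frac{r^4}{\Delta}. \tag{2}
$$

A scalar has $k_1=k_2=0$. A field of spin $s\le\ell$ on Schwarzschild has $k_1=s^2$ and $k_2=0$. The odd-parity gravito-electromagnetic modes of RN with $\ell\ge2$ have [14]

$$
k_1=q+2M,\qquad k_2=6Q^2,\qquad q=3M\pm\sqrt{9M^2+4\mu^2Q^2},\qquad \mu^2=J-2, \tag{3}
$$

where $r\phi$ is Moncrief's master variable and $\mathbb K=\mathbb Q(r_+,r_-,q)$. The Supplemental Material verifies the assumptions in these cases and treats even parity.

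The assumptions persist when Schwarzschild is deformed by terms that have poles only at $r=0$. One example is an arbitrary Laurent polynomial added to $U$, as in parametrized Regge–Wheeler potentials [15]. Another is a scalar on any metric for which $g_{tt}$ and $g^{rr}$ are corrected, at each order, by factors polynomial in $1/r$. Higher-curvature corrections typically take this form [5].

The response is read off on a shell of radius $R$,

$$
\frac{\mathcal F_\ell}{4\pi}=\alpha(R)-\beta(R)\,\frac{p\phi'}{\phi}\bigg|_{r=R}, \tag{4}
$$

with $\phi$ ingoing. The formula of Ref. [6] is the choice

$$
\alpha=\frac{f^\ell R^{2\ell+1}}{(2\ell+1)!!}\,\frac{xj_\ell'(x)}{j_\ell(x)},\qquad \beta=\frac{f^{\ell-1/2}R^{2\ell}}{(2\ell+1)!!},\qquad f=\frac{\Delta(R)}{R^2},\quad x=\frac{\omega R}{\sqrt f}. \tag{5}
$$

More generally, we call a *scheme* any pair $\alpha,\beta$ of series in $\epsilon$ whose coefficients are Laurent series in $1/R$ over $\mathbb K$. We require $\beta=R^{2\ell}(1+O(1/R))/(2\ell+1)!!$ at $\epsilon=0$. For fields with spin we adopt Eq. (4) as the definition of the response of the master variable, much as in Ref. [8].

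The Love numbers $\bar{\mathcal F}_\ell$ are obtained by expanding Eq. (4) in $i\omega$ and $g$, expanding each term at large $R$, and keeping $R^0$ times powers of

$$
L=\log(d/R).
$$

The value at $\epsilon=0$ is a constant in $\mathbb K$, which we remove by shifting $\alpha$. For the Schwarzschild scalar in the scheme (5) it already vanishes for every $\ell$, as shown in the Supplemental Material.

## Dynamics Outside the Shell

### Normal form

We begin at $\epsilon=0$. Both exponents at $r_+$ vanish, so $P_+\equiv P(r_+)\neq0$. The decaying solution is $\tilde P=P\int_\infty^r dr/(\Delta P^2)$. By assumption 3 the integrand has residues only at $r_\pm$, and they are opposite because it decays at least as $r^{-2}$. Hence

$$
\tilde P=P\,(c\Lambda+S),\qquad \Lambda=\log\frac{r-r_+}{r-r_-},\qquad c=\frac1{dP_+^2},
$$

with $S\in\mathbb K(r)$ regular at $r_+$. The static fundamental matrix is

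$$
Y_0=\begin{pmatrix}\tilde P&P\\ \Delta\tilde P'&\Delta P'\end{pmatrix}=W_0\,e^{\Lambda N},\qquad N=\begin{pmatrix}0&0\\ c&0\end{pmatrix}. \tag{6}
$$

The matrix $W_0$ is rational, regular at $r_+$, and has determinant $-1$.

This factorization extends to all orders. There is a series $W=W_0+O(\epsilon)$, with coefficients in $\mathbb K(r)$ and regular at $r_+$, such that $Y=W\Psi$ turns Eq. (1) into

$$
\Psi'=\left(\frac{B_+}{r-r_+}+\frac{B_-}{r-r_-}\right)\Psi,\qquad B_\pm=\pm N+O(\epsilon). \tag{7}
$$

The $B_\pm$ are constant traceless matrices over $\mathbb K[[\epsilon]]$. The proof, which uses only partial fractions, is in the Supplemental Material.

Since $W$ is regular and invertible at $r_+$, the eigenvalues of $B_+$ are $\pm\theta_+$. The ingoing eigenvector, $B_+v=-\theta_+v$, is

$$
v=\begin{pmatrix}v_1\\1\end{pmatrix},\qquad v_1=\frac{(B_+)_{11}-\theta_+}{(B_+)_{21}}=-\frac{\theta_+}{c}+O(\epsilon). \tag{8}
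$$

We also define

$$
B=B_++B_-=O(\epsilon),\qquad \delta^2=-\det B,\qquad \theta_-^2=-\det B_- .
$$

Because $W$ is single-valued, the monodromies of Eq. (1) around infinity and around $r_-$ have traces $2\cos2\pi\delta$ and $2\cos2\pi\theta_-$. These traces determine the series $\delta^2$ and $\theta_-^2$. In particular $\pm\delta=\nu-\ell$, where $\nu$ is the renormalized angular momentum. For Eq. (2) the local exponents give $\theta_\pm=i\omega r_\pm^2/d$ exactly.

### From the horizon to infinity

At large $r$, Eq. (7) has a fundamental matrix $V(r)(r/d)^B$ with $V=1+\sum_{n\ge1}V_nr^{-n}$. The recursion for $V_n$ requires inverting only $n+{\rm ad}_B$, so the entries of $V_n$ lie in $\mathbb K[[\epsilon]]$. At $\epsilon=0$ we have $V=e^{\Lambda N}$.

Take for the moment generic numerical matrices $B_\pm$ close to $\pm N$, and use a basis in which $B={\rm diag}(\delta,-\delta)$. With $z=(r-r_-)/d$, the off-diagonal entries of the system are proportional to $1/[z(z-1)]$. The first component of $\Psi$ therefore obeys a Fuchsian equation singular only at $z=0,1,\infty$. Its exponents are $\pm\theta_-$ at $0$ and $\pm\theta_+$ at $1$, and it behaves as $z^{\delta}$ or $z^{-\delta-1}$ at infinity. The ingoing solution is $v$'s first component in this basis times

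$$
(z-1)^{-\theta_+}z^{\theta_-}\,{}_2F_1\big(\theta_--\theta_+-\delta,\ 1+\theta_--\theta_++\delta;\ 1-2\theta_+;\ 1-z\big).
$$

Gauss's connection formula gives the large-$z$ behavior $\mathcal G(\delta)z^\delta$, where

$$
\mathcal G(x)=\frac{\Gamma(1-2\theta_+)\,\Gamma(1+2x)}{\Gamma(1+x-\vartheta_+)\,\Gamma(1+x-\vartheta_-)},\qquad \vartheta_\pm=\theta_+\pm\theta_- .
$$

The second component is obtained by $\delta\to-\delta$. In any basis, therefore,

$$
\Psi_{\rm in}=V(r)\,(r/d)^B\,\mathcal G(B)\,v . \tag{9}
$$

Both sides are analytic in $\theta_+$, $(B_+)_{11}$, $(B_+)_{21}$ and the entries of $B$. The identity thus holds without the genericity condition, and we may substitute our formal series into it.

Since $B^2=\delta^2$, the even part of $\log\mathcal G(B)$ is a scalar. The odd part is $-\sigma B$, with

$$
\sigma=\frac1{2\delta}\log\frac{\Gamma(1-2\delta)\,\Gamma(1+\delta-\vartheta_+)\,\Gamma(1+\delta-\vartheta_-)}{\Gamma(1+2\delta)\,\Gamma(1-\delta-\vartheta_+)\,\Gamma(1-\delta-\vartheta_-)}. \tag{10}
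$$

Euler's constant cancels in the expansion, leaving

$$
\sigma=\sum_{a\ge2}\frac{\zeta_a}{2a\delta}\Big\{(2\delta)^a-(-2\delta)^a+\sum_\pm\big[(\vartheta_\pm-\delta)^a-(\vartheta_\pm+\delta)^a\big]\Big\}. \tag{11}
$$

This is a power series in $\theta_+$, $\theta_-^2$ and $\delta^2$, beginning with $-2\zeta_2\theta_++2\zeta_3(\delta^2-\theta_+^2-\theta_-^2)$. No square roots are needed.

## Love Numbers

Set $Z=WV$. Up to a scalar factor, Eq. (9) gives

$$
Y_{\rm in}(R)\propto Z(R)\,e^{-TB}\,v,\qquad T=L+\sigma . \tag{12}
$$

Treat $T$ as an independent variable. At each order the right side is a Laurent series in $1/R$ with coefficients in $\mathbb K[T]$. Its first component starts with $P(R)$ and is therefore invertible. The scalar factor drops out of Eq. (4), and taking the $R^0$ term gives our main result.

**Theorem.** *Under assumptions 1–3, in any scheme,*

$$
\boxed{\ \bar{\mathcal F}_\ell=4\pi\,\mathcal P_\ell(L+\sigma)\ } \tag{13}
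$$

*where $\mathcal P_\ell(T)$ is a power series in $i\omega$ and $g$ whose coefficients are polynomials in $T$ over $\mathbb K$. The shift $\sigma$ is given by Eq. (10) and does not depend on the scheme.*

The Love numbers are thus polynomials in $L$ and Riemann zeta values, and every zeta term is fixed by the logarithms at lower orders. The series $\mathcal P_\ell$ can be computed without evaluating any transcendental integral. In the Supplemental Material we also show that Eq. (13) converges for small $\omega$ and $g$ whenever the equation and the scheme are analytic in them. This includes Eq. (2) in the scheme (5).

We can test the theorem on the scalar monopole of Ref. [6]. With $\eta=i\omega R_{\rm S}$, deleting the zeta values from that result leaves

$$
\begin{aligned}
\mathcal P_0={}&\eta+\eta^2\Big(T+\tfrac{11}8\Big)+\eta^3\Big(\tfrac{11}3T+\tfrac{25}{24}\Big)+\eta^4\Big(\tfrac{11}6T^2+\tfrac{461}{72}T+\tfrac{7583}{34560}\Big)\\
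&+\eta^5\Big(\tfrac{157}{18}T^2+\tfrac{10327}{1080}T-\tfrac{71417}{17280}\Big)+\dots
\end{aligned}
$$

Here $\theta_+=\eta$, $\theta_-=0$ and $\delta^2=\frac{49}{36}\eta^4+O(\eta^6)$, so

$$
\sigma=-2\zeta_2\eta-2\zeta_3(\eta^2-\delta^2)-2\zeta_4(\eta^3+\eta\delta^2)-2\zeta_5(\eta^4+2\eta^2\delta^2-3\delta^4)-\dots
$$

Table I lists four of the resulting coefficients. Each depends on $\delta^2$, and none is fixed by the conjecture of Ref. [6] or the closed form of Ref. [8].

| Term | From Eq. (13) | Ref. [6] |
|---|---|---|
| $\eta^6\zeta_3$ | $-\frac{461}{36}+\frac{49}{18}$ | $-\frac{121}{12}$ |
| $\eta^7\zeta_3$ | $-\frac{10327}{540}+\frac{539}{54}$ | $-\frac{4937}{540}$ |
| $\eta^7\pi^4$ | $-\frac{559}{3240}+\frac{157}{162}$ | $\frac{2581}{3240}$ |
| $\eta^8\zeta_5$ | $-\frac{461}{36}-\frac{49}{9}$ | $-\frac{73}{4}$ |

*Table I. Coefficients of terms without logarithms in $\bar{\mathcal F}_0/4\pi$. The two columns agree.*

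Assumption 3 cannot be dropped. On RN, take $\ell=\omega=0$ and $U=g/r$, which satisfies assumptions 1 and 2. Then $\Delta\phi'/\phi=g\log(R/r_+)+O(g^2)$, so the Love number contains $g[L+\log(r_+/d)]$. For $r_+=2$ and $r_-=1$, the constant $\log2$ is not in $\mathbb K=\mathbb Q$.

## All-Orders Structure and Resummation

We first specialize to Eq. (2), for which $B=(i\omega)^2C+O(\omega^4)$. The matrix $Z(r)(r/d)^B$ solves Eq. (1). Writing $Z=Y_0(1+(i\omega)^2Z_1+\dots)$ gives $Z_1'+C/r=Y_0^{-1}A_1Y_0$, where $A_1$ is the coefficient of $(i\omega)^2$ in $A$. The derivative of a Laurent series has no $1/r$ term, so

$$
C=[r^{-1}]\ \frac{r^4}{\Delta}\begin{pmatrix}P\tilde P&P^2\\-\tilde P^2&-P\tilde P\end{pmatrix}, \tag{14}
$$

where $[r^{-1}]$ denotes the coefficient at large $r$.

The variable $T$ enters Eq. (12) only through $y=(i\omega)^2T$. Hence

$$
\mathcal P_\ell=\sum_{j\ge0}(i\omega)^j\,\Phi_j(y),\qquad \Phi_j\in\mathbb K[[y]]. \tag{15}
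$$

Put $\zeta_1=-L/2$. Adapting the terminology of Ref. [8], we assign a term $\omega^n\zeta_{a_1}\cdots\zeta_{a_m}$ with all $a_i\ge1$ to the *slice* $n-\sum_i(a_i+1)$. Since $\delta^2=O(\omega^4)$, Eq. (11) shows that $y=-\omega^2\tau$ plus terms in slices $\ge2$, where

$$
\tau=\log\frac dR+H(-2iM\omega)+H\Big(-i\omega\,\frac{r_+^2+r_-^2}{d}\Big) \tag{16}
$$

and $H(-x)=-\sum_{a\ge2}\zeta_ax^{a-1}$ is the harmonic number. No negative slices occur, and slices 0 and 1 come only from $\Phi_0$ and $\Phi_1$.

To find these two functions we drop $O(\omega^2)$ at fixed $y$. Then $Z=Y_0$ and $\phi\propto P-w\tilde P$, where $(-w,1)^{\rm T}\propto e^{-yC}v$. The Wronskian gives

$$
\frac{\Delta\phi'}{\phi}=\frac{\Delta P'}{P}-\frac{w}{P(P-w\tilde P)} .
$$

Using the leading behavior of $\beta$ and $\tilde P/P=O(1/R)$, we find

$$
\mathcal P_\ell=\frac{w(y)}{(2\ell+1)!!}+O(\omega^2),\qquad \frac{dw}{dy}=C_{12}-2C_{11}w-C_{21}w^2,\qquad w(0)=i\omega r_+^2P_+^2 . \tag{17}
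$$

Thus slices 0 and 1 are the same in every scheme. We write $\simeq$ for equality in these two slices.

### Schwarzschild

The conjecture of Ref. [6] states that the coefficient of $\eta^n$ in $\bar{\mathcal F}_\ell/4\pi$ has the form

$$
\sum_{m\ge1}\ \sum_{a_1+\dots+a_m=n-m}\big(\mathbf L^{(m)}_{\ell,n}\big)_{a_1\dots a_m}\,\zeta_{a_1}\cdots\zeta_{a_m},\qquad a_i\ge0,\quad\zeta_0=-\tfrac12 . \tag{18}
$$

The arrays are rational and symmetric. All entries with at most one vanishing index equal a number $\mathbf L^{(m)}_\ell$ that is independent of $n$ and of the indices.

In Eq. (18), a term with $j$ factors of $\zeta_0$ is precisely a term in slice $j$. Equation (15) therefore gives the stated form, with the coefficients in slices $j\ge2$ shared equally among permutations of the indices. It remains to treat slices 0 and 1.

Here Eq. (14) gives $C_{12}=P_+^2$, so $w(0)=\eta\,C_{12}$. Let $w_0$ solve the same autonomous equation with $w_0(0)=0$. Then $w(y)=w_0(y+\eta)+O(\eta^2)$. By Eq. (16), $\eta^2\tau+\eta=-2\Xi$ with $\Xi=\sum_{a\ge0}\zeta_a\eta^{a+1}$. Consequently

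$$
\frac{\bar{\mathcal F}_\ell}{4\pi}\simeq\frac{w_0(-2\Xi)}{(2\ell+1)!!}\equiv\sum_{m\ge1}\mathbf L^{(m)}_\ell\,\Xi^m . \tag{19}
$$

Expanding $\Xi^m$ gives every index list the same coefficient $\mathbf L^{(m)}_\ell$. This proves the conjecture for all $\ell$ and $n$, and its analogue for every spin.

For $\ell=0$ we have $P=1$ and $\tilde P=\log(1-1/r)$, so $(C_{11},C_{12},C_{21})=(-\frac{11}6,1,-2)$. This gives $\delta^2=\frac{49}{36}\eta^4$ at leading order, and $\mathbf L^{(m)}_0=-2,\frac{22}3,-\frac{628}{27},\frac{5830}{81},\dots$, as tabulated in Ref. [6].

### Reissner–Nordström

For $\ell\ge1$ the falloff of $\tilde P$ gives $C_{21}=0$. The function $r^4P^2$ is a polynomial. When $Q\neq0$ we also have $P(r_-)^2=P_+^2$, because the residues of $1/(\Delta P^2)$ are opposite. Summing residues in Eq. (14) gives $C_{12}=2M(r_+^2+r_-^2)P_+^2$. With $\gamma=-C_{11}$, Eq. (17) integrates to

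$$
\boxed{\ \frac{\bar{\mathcal F}_\ell}{4\pi}\simeq\frac{P_+^2}{(2\ell+1)!!}\left[i\omega r_+^2\,e^{-2\gamma\omega^2\tau}+M(r_+^2+r_-^2)\,\frac{e^{-2\gamma\omega^2\tau}-1}{\gamma}\right]\ } \tag{20}
$$

The two constants, derived in the Supplemental Material, are

$$
\gamma=\frac{(60J-44)M^2-(12J-8)Q^2+12Mk_1-4k_2+3k_1(k_1-4M)/J}{2(2\ell-1)(2\ell+1)(2\ell+3)}, \tag{21}
$$

$$
|P_+|=\frac{(\ell!)^2d^{\ell}}{(2\ell)!}\times\begin{cases}1,&\text{scalar},\\[4pt] \dfrac{(\ell+1)\,|q+2(\ell-1)M|}{\ell(\ell-1)\,d},&\text{gravito-electromagnetic}.\end{cases} \tag{22}
$$

Equation (20) holds for both signs in Eq. (3) and for both parities. The zeta values in all higher slices follow from Eq. (13).

At $Q=0$, Eq. (21) gives the known values $\gamma/R_{\rm S}^2=\frac{19}{30}$, $\frac{47}{60}$ and $\frac{107}{210}$ for $(s,\ell)=(0,1)$, $(1,1)$ and $(2,2)$. Equation (20) then reduces to the formula of Ref. [8]. The two differ by a constant factor $(\ell-s)!(\ell+s)!/(\ell!)^2$, since that work uses the Teukolsky variable. The leading logarithm in Eq. (20) vanishes as $d\to0$, as also found for axial modes in Ref. [9].

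Charge separates two effects that coincide for Schwarzschild. The first harmonic number in Eq. (16) has the Newtonian argument identified in Ref. [8]. The second depends on the sum of the inverse surface gravities of the two horizons. A similar pair of arguments occurs in the MST solution for Kerr [7].

### Deformed black holes

For a deformation of Schwarzschild, Eq. (13) holds at all orders in $\omega$ and $g$. It is particularly restrictive at $\omega=0$. There $\theta_+=0$ and $\vartheta_-=-\vartheta_+$, so the terms with even $a$ in Eq. (11) cancel. *The static Love numbers contain only odd zeta values, at all orders in the couplings.*

Moreover, Eq. (10) now vanishes when $\delta^2=\theta_-^2$, so

$$
\sigma=(\delta^2-\theta_-^2)\,\big(2\zeta_3+O(g)\big).
$$

The matrix $B_+$ is nilpotent with kernel $v$. From $B_-=B-B_+$ we obtain

$$
\delta^2-\theta_-^2={\rm tr}(BB_+)=(B_+)_{21}\,\mathcal V,\qquad \mathcal V=B_{12}+2B_{11}v_1-B_{21}v_1^2 .
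$$

The same quantity controls the logarithms. If $(-w,1)^{\rm T}\propto e^{-TB}v$, then $w(T)-w(0)=\mathcal V\,T\,(1+O(g))$. The response depends on $T$ only through $w$, with slope $1/(2\ell+1)!!+O(g)$ by Eq. (17).

Take a single coupling, and suppose the first logarithm in $\bar{\mathcal F}_\ell/4\pi$ is $\mathsf b\,g^mL$. Then $\mathcal V=(2\ell+1)!!\,\mathsf b\,g^m+\dots$, and Eq. (13) gives

$$
\mathcal P_\ell(L+\sigma)-\mathcal P_\ell(L)=2\zeta_3\,\frac{(2\ell+1)!!}{d\,P_+^2}\,\mathsf b^2g^{2m}+O(g^{2m+1}). \tag{23}
$$

The first zeta value appears at exactly twice the order of the first logarithm, and its coefficient is positive. If the static response never runs, then $\mathcal V=0$ and it is rational at all orders.

As an example, add $g/r^5$ to $U$ for the gravitational quadrupole, where $P=r^2$. Direct integration gives

$$
\Delta P^2\Big(\log\frac\phi P\Big)'=g\log r-g^2\int_1^r\frac{\log^2x\;dx}{x^5(x-1)}+O(g^3).
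$$

The integral tends to $2\zeta_3$ plus a rational number. The response therefore contains $gL/15$ and $2\zeta_3g^2/15$, in agreement with Eq. (23).

## Conclusions

The zeta structure of black-hole Love numbers does not rely on the Schwarzschild wave equation being solvable. It follows from a rational static solution and the presence of only two true singularities at finite radius. Under these conditions one shift of the logarithm accounts for every zeta value.

Some questions remain open. We have a closed form for the rational series $\mathcal P_\ell$ only in its first two slices, and we have not determined its radius of convergence. We have not constructed a shell action for gravitons or matched to dimensional regularization. Gravitational perturbations in higher-derivative theories are covered only once they are reduced to a single equation obeying assumptions 1–3.

Rotation is a natural next step. The recently separated Kerr–Newman equations also differ from the confluent Heun equation by an apparent singularity [16], which suggests that a similar reduction exists there.

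## Supplemental Material

### Proof of the normal form

The transformation $W_0$ brings the system to the form $A^{(0)}+O(\epsilon)$, with $A^{(0)}=Nd/\Delta$. The new system is traceless and has at most a simple pole at $r_+$.

Suppose that Eq. (7) holds below total degree $n$ in $\epsilon$, and let $D$ be the term of degree $n$. A transformation $e^X$, with $X$ traceless of degree $n$, replaces $D$ by $D+[A^{(0)},X]-X'$. We want this to equal a matrix $F$ that is a constant combination of $1/(r-r_+)$ and $1/(r-r_-)$. Write

$$
X=\begin{pmatrix}X_2&X_1\\X_3&-X_2\end{pmatrix},
$$

and likewise for the other traceless matrices. The condition is triangular:

$$
X_1'=D_1-F_1,\qquad X_2'=D_2-\frac{cd}{\Delta}X_1-F_2,\qquad X_3'=D_3+\frac{2cd}{\Delta}X_2-F_3 . \tag{S1}
$$

We solve these equations in order, choosing each $F_i$ to cancel the residues at $r_\pm$. The pole at $r_+$ is simple, so it is removed entirely and $X_i$ is regular there. An element of $\mathbb K(r)$ without residues has a primitive in $\mathbb K(r)$. It remains to exclude residues at a point $r_*\neq r_\pm$.

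Let $\Psi_{\rm F}$ be a fundamental matrix, holomorphic at $r_*$, of the Fuchsian system formed by the terms of degree below $n$. Through degree $n$, the full system has a fundamental matrix $(1+E)\Psi_{\rm F}$, where $E$ is traceless of degree $n$ and obeys $E'-[A^{(0)},E]=D$. Thus $E$ solves Eq. (S1) with $F=0$. It is single-valued around $r_*$, by assumption 3 and because all earlier transformations were rational.

It follows that $D_1=E_1'$ has no residue at $r_*$, and that $X_1-E_1$ is holomorphic there. The right side of the second equation is then $E_2'$ plus a holomorphic function. It has no residue either, and $X_2-E_2$ is holomorphic. The third equation follows in the same way.

The transformation preserves the trace and the simple pole at $r_+$, so the induction continues. The product of $W_0$ and all the factors $e^X$ is $W$.

### Convergence

Assume that there are finitely many couplings, and that $A$ is analytic in $\epsilon$ near zero on every compact set avoiding a fixed finite set of radii. Choose a circle $|r|=\rho$, with $\rho\in\mathbb K$, that encloses this set, the points $r_\pm$, and all zeros and poles of $P$ and $S$. Assume also that $\alpha$ and $\beta$ are analytic in $\epsilon$ near this circle, and that the Laurent series of their Taylor coefficients converge on it. All of this holds for Eqs. (2) and (5).

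The argument uses the local inversion of the monodromy map, an idea due to Lappo-Danilevsky [17]. Fix the integration constants in Eq. (S1) by $X(\rho)=0$, so that $W(\rho)=W_0(\rho)$. Consider loops around $r_\pm$ based at $\rho$. Order by order, the monodromies of Eq. (7) equal those of Eq. (1) conjugated by $W_0(\rho)$, and the latter are analytic in $\epsilon$.

The map from $(B_+,B_-)$ to the two monodromies is an analytic map $\mathfrak{sl}_2^2\to SL_2^2$. After left translation, its derivative at $(N,-N)$ is

$$
(b_+,b_-)\ \mapsto\ \oint_{r_\pm}e^{-(\Lambda(r)-\Lambda(\rho))\,{\rm ad}_N}\left(\frac{b_+}{r-r_+}+\frac{b_-}{r-r_-}\right)dr .
$$

This is $2\pi i$ times the identity, plus terms that contain ${\rm ad}_N$. Those terms are nilpotent, so the derivative is invertible. By the inverse function theorem, the series $B_\pm(\epsilon)$ converge.

On the circle, $W$ is a ratio of fundamental matrices of two analytic systems, and its Taylor coefficients are single-valued. It is therefore single-valued and analytic in $\epsilon$. The matrix $V$ and the vector $v$ are analytic as well. For bounded $T$ and small $(\omega,g)$, the first component of Eq. (12) is close to $P$ and does not vanish on the circle.

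Each Taylor coefficient of Eq. (4) has a Laurent series that converges on the circle, so its $R^0$ term is its mean value there. Hence $\mathcal P_\ell(T)$ is the mean of an analytic function and is itself analytic near $(\omega,g)=0$. The shift $\sigma$ is also analytic there, which proves that Eq. (13) converges.

### Master equations

**Schwarzschild.** The only finite singularities are $0$ and $1$. The static solution is the polynomial $P\propto r^s\,{}_2F_1(s-\ell,s+\ell+1;1+2s;r)$, with $P_+=(\ell-s)!(\ell+s)!/(2\ell)!$. The exponents at $r=0$ are $\pm s$ for all $\omega$, so $\theta_-=0$.

For the scalar in the scheme (5), the static response is

$$
(2\ell+1)!!\,\frac{\mathcal F_\ell}{4\pi}=\ell R^{\ell+1}(R-1)^\ell-R\,\Delta^{\ell+1/2}\frac{P'}{P}.
$$

The first term has no constant part. At large $R$, the function $\Delta^{\ell+1/2}P'/P$ is even in $2R-1$ and so has no $1/R$ term. The static Love number therefore vanishes for all $\ell$.

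**Scalar on RN.** The static equation is Legendre's, $(\Delta\chi')'=J\chi$. Its monic polynomial solution has $\chi(r_+)=d^\ell(\ell!)^2/(2\ell)!$. There are no finite singularities besides $r_\pm$.

**Odd parity on RN.** Let $\chi$ be any solution of Legendre's equation, and let $U_0$ be $U$ at $\omega=0$. The function $\phi=a\chi+b\Delta\chi'$ is a static solution provided

$$
(\Delta a')'+J(\Delta'b+2\Delta b')=(U_0-J)a,\qquad 2a'+(\Delta b')'=(U_0-J)b .
$$

For $a=a_0+a_1/r+a_2/r^2$ and $b=b_1/r+b_2/r^2$, these reduce to five conditions:

$$
\begin{gathered}
2a_1=qb_1+2b_2,\qquad 4a_2=(q-6M)b_2-4Q^2b_1,\qquad (q+2M)a_0=2J(b_2-Mb_1),\\
qa_1+2a_2=6Q^2a_0+J(2Q^2b_1-6Mb_2),\qquad (q-6M)a_2=4Q^2(a_1+Jb_2).
\end{gathered}
$$

Using $q^2=6Mq+4\mu^2Q^2$, they are solved by

$$
\begin{gathered}
a_0=2J(q+\mu^2M),\qquad a_1=-\tfrac12Jq(q+2M),\qquad a_2=2JqQ^2,\\
b_1=-(J+2)q-2\mu^2M,\qquad b_2=q(q-2M).
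\end{gathered}
$$

At infinity this map multiplies $r^\ell$ and $r^{-\ell-1}$, respectively, by

$$
n_+=\ell^2(\ell-1)\,[2(\ell+2)M-q],\qquad n_-=(\ell+1)^2(\ell+2)\,[q+2(\ell-1)M].
$$

The product of the two square brackets is $\mu^2d^2\ne0$, so the map is invertible. Applied to the monic Legendre polynomial it gives $n_+P$, which verifies assumption 2.

The determinant of the map $(\chi,\Delta\chi')\mapsto(\phi,\Delta\phi')$ is a ratio of Wronskians and is constant. It equals $n_+n_-$ at infinity and $a(r_+)^2$ at the horizon. Hence $P_+^2=\chi(r_+)^2\,n_-/n_+$, which is Eq. (22).

For $Q\ne0$, the point $r=0$ is a regular singularity with exponents $-2$ and $3$. A logarithm could arise only from terms in the equation through relative order $r^5$. The frequency first enters at relative order $r^6$, so it suffices to take $\omega=0$. In that case every solution has the form $a\chi+b\Delta\chi'$ with $\chi$ analytic at $r=0$. This verifies assumption 3.

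**Even parity.** With $\psi=r\phi$, Chandrasekhar's transformation [14] is

$$
\psi_{\rm even}=\left[J\mu^2+\frac{2q^2\Delta}{r^3(\mu^2r+q)}\right]\psi_{\rm odd}+\frac{2q\Delta}{r^2}\,\psi_{\rm odd}' .
$$

It preserves the ingoing condition. On $Y$ it acts by a matrix that is rational in $r$, polynomial in $\omega^2$, and invertible at $\omega=0$. Equation (12) thus holds with a new $Z$ and the same $B$, $v$ and $T$. The leading terms of $P$ and $\tilde P$ at infinity are multiplied by the same constant $J\mu^2$. Equations (17) and (20) are therefore unchanged.

**The coefficient $\gamma$.** With $\mathcal U=\Delta U_0$, the product $\Pi=P\tilde P$ obeys

$$
\big(\Delta(\Delta\Pi')'\big)'=4\,\mathcal U\,\Pi'+2\,\mathcal U'\,\Pi .
$$

Insert $\Pi=-(r^{-1}+t_1r^{-2}+t_2r^{-3}+\dots)/(2\ell+1)$. For $\ell\geq1$, the orders $r^{-1}$ and $r^{-2}$ give

$$
\begin{gathered}
t_1=M+\frac{k_1}{2J},\\
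(8J-6)\,t_2=(12J-8)M^2-(4J-2)Q^2+4Mk_1-4k_2+\frac{3k_1(k_1-2M)}{J}.
\end{gathered}
$$

Since $r^4/\Delta=r^2+2Mr+4M^2-Q^2+O(1/r)$, Eq. (14) gives

$$
\gamma=\frac{t_2+2Mt_1+4M^2-Q^2}{2\ell+1},
$$

which is Eq. (21).

## References

[1] W. D. Goldberger and I. Z. Rothstein, Phys. Rev. D **73**, 104029 (2006).

[2] T. Damour and A. Nagar, Phys. Rev. D **80**, 084035 (2009); T. Binnington and E. Poisson, Phys. Rev. D **80**, 084018 (2009).

[3] V. Cardoso, E. Franzin, A. Maselli, P. Pani and G. Raposo, Phys. Rev. D **95**, 084014 (2017); M. Rai and L. Santoni, JHEP **07**, 098 (2024).

[4] S. Caron-Huot, M. Correia, G. Isabella and M. Solon, Phys. Rev. Lett. **135**, 191601 (2025); O. Combaluzier-Szteinsznaider, D. Glazer, A. Joyce, M. J. Rodriguez and L. Santoni, JHEP **06**, 032 (2026); M. Correia, G. Isabella and A. M. Wolz, arXiv:2608.26284.

[5] V. Cardoso, M. Kimura, A. Maselli and L. Senatore, Phys. Rev. Lett. **121**, 251105 (2018); S. Barbosa, P. Brax, S. Fichet and L. de Souza, JCAP **07**, 071 (2025).

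[6] D. Kosmopoulos, D. Perrone and M. Solon, Phys. Rev. Lett. **136**, 211401 (2026), arXiv:2512.04002.

[7] S. Mano, H. Suzuki and E. Takasugi, Prog. Theor. Phys. **95**, 1079 (1996).

[8] M. P. Solon, *Universal Closed Form for Dynamical Love Numbers of Black Holes*, arXiv:2606.19281.

[9] S. Garcia-Saenz, *The Love for Three Logarithms: Universal Running of Dynamical Love Numbers*, arXiv:2610.01152.

[10] J. M. Henn, Phys. Rev. Lett. **110**, 251601 (2013).

[11] Y. Ohno and D. Zagier, Indag. Math. **12**, 483 (2001).

[12] G. Bonelli, C. Iossa, D. P. Lichtig and A. Tanzini, Phys. Rev. D **105**, 044047 (2022); N. Kumar, arXiv:2602.17334.

[13] A. Castro, J. M. Lapan, A. Maloney and M. J. Rodriguez, Class. Quantum Grav. **30**, 165005 (2013); G. Aminov and P. Arnaudo, arXiv:2409.06681.

[14] V. Moncrief, Phys. Rev. D **9**, 2707 (1974); S. Chandrasekhar, *The Mathematical Theory of Black Holes* (Oxford University Press, 1983), Ch. 5.

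[15] T. Katagiri, T. Ikeda and V. Cardoso, arXiv:2310.19705.

[16] P. Hintz, arXiv:2609.33661; *Kerr-Newman perturbations unlocked: quasinormal modes, renormalized angular momentum and near-extremal spectra from Hintz's separation*, arXiv:2612.31062.

[17] J. A. Lappo-Danilevsky, *Mémoires sur la théorie des systèmes des équations différentielles linéaires* (Chelsea, 1953).
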